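\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\genus}{genus}

\title{The minimal diameter of closed hyperbolic surfaces:\\
a short proof via de Bruijn graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budzinski, Curien and Petri proved that the minimal diameter of a closed
hyperbolic surface of genus $g$ is asymptotic to $\log g$. We give a short
proof from textbook tools. We glue copies of one fixed surface along slits,
following a de Bruijn graph, and estimate distances with the Schwarz lemma.
\end{abstract}

\section{Introduction}

Let $D_g$ be the minimal diameter of a closed connected orientable hyperbolic
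surface of genus $g$.

\begin{theorem}[Budzinski--Curien--Petri \cite{BCP}]
$\displaystyle\lim_{g\to\infty} D_g/\log g=1$.
\end{theorem}

The lower bound is classical. A disc of radius $t$ in $\HH^2$ has area
$V(t)=2\pi(\cosh t-1)\le\pi e^t$, and a surface of genus $g$ has area
$4\pi(g-1)$. Hence $D_g\ge\log(4g-4)$. Bavard \cite{Bav} improved the additive
constant. The content of the theorem is the upper bound.

\paragraph{Previous work.}
The proof in \cite{BCP} glues pairs of pants along a random cubic graph, a
model later generalised by Mathien \cite{Mat}. The best known upper bound,
$D_g\le\log g+25\log\log g+O(1)$, is due to Mathien and Petri \cite{MP}. Cai
and Luo \cite{CL} showed that every closed hyperbolic surface has a sequence of
finite covers with diameter $(1+o(1))\log(\text{genus})$.

The proofs in \cite{BCP,MP,CL} all have two substantial parts. The first shows
that an infinite tree of pants has growth exponent close to $1$. This uses
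orbit counting theorems and McMullen's dimension estimate in \cite{BCP},
submultiplicativity and spectral theory in \cite{MP}, and the geometry of
Kahn--Markovi\'c pants in \cite{CL}. The second part follows Bollob\'as and
Fernandez de la Vega \cite{BF}. It explores a random gluing in order of
hyperbolic distance, controls the collisions in two phases, shows that they do
not spoil the growth, and shows that any two explorations meet.

\paragraph{What is new.}
We prove the theorem, for all genera, by a construction that needs neither
part. In a de Bruijn graph one travels to any vertex by writing down its digits
in base $b$. We turn this graph into a surface on which writing one digit costs
distance about $\log b$. The only probability is a union bound on one fixed
finite set, which does not depend on $g$. Once that finite datum is chosen for
a given accuracy, a deterministic rule produces a surface in every large genus.
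We do not recover the finer error term of \cite{MP}.

\paragraph{Tools.}
Besides the Riemann--Hurwitz formula, we use two classical facts.
\begin{itemize}
\item[(S)] \emph{Uniformisation and the Schwarz--Pick lemma.} A connected
Riemann surface that is closed of genus at least $2$, or that has a nonconstant
bounded holomorphic function, carries a unique complete conformal metric of
curvature $-1$, its \emph{Poincar\'e metric}. Holomorphic maps between such
surfaces do not increase lengths.
\item[(I)] For every large $r$ there is a closed connected orientable
hyperbolic surface with injectivity radius greater than $r$ and area at most
$e^{19r}$.
\end{itemize}
Fact (I) is a crude form of the standard estimate for congruence covers
(compare \cite{BS}). Any constant would do in place of $19$. Its one-paragraph
proof is recalled in the appendix.

\section{Three lemmas}

\subsection*{The graph}

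A \emph{matching} of a set is a family of disjoint two-element subsets. The
following graph is de Bruijn's \cite{dB}, in the version for arbitrary $N$ due
to Imase and Itoh \cite{II} and to Reddy, Pradhan and Kuhl.

\begin{lemma}\label{graph}
For all integers $b,N\ge2$ there is a connected graph on $\Z/N\Z$, of diameter
at most $\lceil\log N/\log b\rceil$, whose edge set is a union of matchings
$E_1,\dots,E_{4b-1}$.
\end{lemma}

\begin{proof}
Join $x$ to $bx+i$ for $0\le i<b$, discarding loops and repeated edges. In at
most $k$ steps from $x$ we reach $b^kx+t$ for every $0\le t<b^k$, hence every
vertex if $b^k\ge N$. The integers $bx+i$ with $0\le x<N$ and $0\le i<b$
represent each residue exactly $b$ times, so all degrees are at most $2b$. Each
edge therefore meets at most $4b-2$ others, and the edges can be sorted
greedily into $4b-1$ matchings.
\end{proof}

\subsection*{The base surface}

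A set is \emph{$L$-separated} if its points are at mutual distance at least
$L$. The colouring argument below is the usual one for splitting a graph into
dominating sets (see \cite{FHKS}).

\begin{lemma}\label{colour}
Fix $0<\eps<1$ and $L>0$. Let $r$ be sufficiently large and put
$b=\lceil e^{(1-\eps)r}\rceil$. Then a surface $Y$ as in {\rm(I)} contains a
finite nonempty $L$-separated set $P$, coloured with the colours $1,\dots,4b$,
such that every point of $P$ is within distance $r$ of a point of each colour.
\end{lemma}

\begin{proof}
Let $P$ be a maximal $L$-separated set. The open discs of radius $L/2$ about
its points are disjoint, so $|P|\le e^{19r}/V(L/2)$. The discs of radius $L$
cover $Y$, and in particular they cover the embedded disc of radius $r-L$ about
any $p\in P$. So at least $m=V(r-L)/V(L)$ points of $P$ lie within distance $r$
of $p$.

Colour the points independently and uniformly. The probability that some
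$p\in P$ misses some colour within distance $r$ is at most $4b|P|e^{-m/(4b)}$.
Here $4b|P|=e^{O(r)}$, while $m/(4b)\ge c\,e^{\eps r}$ with $c=c(L)>0$. So this
probability is less than $1$ for large $r$.
\end{proof}

\subsection*{Gluing along slits}

Let $L>2$, let $Y$ be a closed connected oriented hyperbolic surface of genus
$h$ with injectivity radius greater than $L$, and let $P\subset Y$ be
$L$-separated. For each $p\in P$ choose a geodesic segment $\sigma_p$ of length
$2$ with midpoint $p$, and a matching $M_p$ of $\Z/N\Z$.

Slit $Y$ open along all the $\sigma_p$, which leaves it connected, and take
copies of the result indexed by $\Z/N\Z$. Whenever $\{x,y\}\in M_p$, glue
copies $x$ and $y$ crosswise along $\sigma_p$: the left bank in each is glued
to the right bank in the other. If $x$ is unmatched in $M_p$, close the slit
$\sigma_p$ in copy $x$ again.

This gives a closed Riemann surface $X$ and a holomorphic map $f\colon X\to Y$
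of degree $N$. The image in $X$ of copy $x$, banks included, is the
\emph{sheet} $Y_x$. By construction,
\begin{equation}\label{meet}
\text{if $\{x,y\}\in M_p$, then $Y_x\cap Y_y$ contains a point above $p$.}
\end{equation}
Each crosswise gluing creates two simple branch points. So if $X$ is connected,
the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\genus(X)-1=N(h-1)+\sum_{p\in P}|M_p|.
\end{equation}
In that case we give $X$ its Poincar\'e metric, with distance $d_X$. The next
lemma says that if the slits are far apart, this metric hardly stretches a
sheet on large scales. This use of the Schwarz lemma is in the spirit of Brooks
\cite{Bro}.

\begin{lemma}\label{sheet}
For every $\eps>0$ there are constants $L>2$ and $C>0$, depending only on
$\eps$, with the following property. If $X$ is constructed as above and is
connected, then any two points $u,v$ of the same sheet satisfy
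\[
d_X(u,v)\le(1+2\eps)\,d_Y(f(u),f(v))+C .
\]
\end{lemma}

\begin{proof}
Choose $s\ge2$ with $\coth\frac{s-1}{2}\le1+\eps$. Let $U\subset\HH^2$ be an
open disc of radius $s+1$, and let $K$ be the concentric closed disc of radius
$s$. Let $\widehat U\to U$ be the branched double cover made by gluing two
copies of $U$ crosswise along a geodesic slit of length $2$ whose midpoint is
the centre. The preimage $\widehat K$ of $K$ is compact. Let $C$ bound the
diameters of $K$ and $\widehat K$ in the Poincar\'e metrics of $U$ and
$\widehat U$ respectively. Put $L=2s+C/\eps$.

For $p\in P$ let $K_p\subset U_p\subset Y$ be the closed disc of radius $s$ and
the open disc of radius $s+1$ about $p$. Let $Y_x$ be a sheet containing $u$
and $v$. We apply (S) twice.

\smallskip
(a) \emph{A path in $Y$ that avoids all the $K_p$ lifts to a path in $Y_x$ at
most $1+\eps$ times as long.} Indeed, about any point of the path, the disc $B$
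of radius $s-1$ is embedded and misses the slits, so it lifts holomorphically
into $Y_x$. In the unit disc model $B$ is $\{|z|<\tanh\frac{s-1}2\}$. So at its
centre the Poincar\'e metric of $B$ is $\coth\frac{s-1}2$ times the metric of
$Y$. Now apply (S) to the lift $B\to X$.

\smallskip
(b) \emph{The set $Y_x\cap f^{-1}(K_p)$ has $d_X$-diameter at most $C$.}
Indeed, $U_p$ is embedded and meets no slit other than $\sigma_p$, because
$L\ge s+2$. So the set lies in a copy of $K\subset U$ inside $X$ if $x$ is
unmatched in $M_p$, and in a copy of $\widehat K\subset\widehat U$ otherwise.
Now apply (S) to the inclusion of $U$ or $\widehat U$ in $X$.

\smallskip
Follow a shortest geodesic in $Y$ from $f(u)$ to $f(v)$, and call its length
$\ell$. Whenever it meets a disc $K_p$, jump ahead to its last point in $K_p$.
Suppose there are $k$ jumps. They belong to distinct discs, and distinct discs
are at least $L-2s=C/\eps$ apart, so $(k-1)C\le\eps\ell$. Lift the pieces that
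were not skipped to $Y_x$ using (a), and bridge the $k$ gaps using (b). This
gives
\[
d_X(u,v)\le(1+\eps)\ell+kC\le(1+2\eps)\ell+C. \qedhere
\]
\end{proof}

\section{Proof of the theorem}

Fix $0<\eps<1$ and take $L$ and $C$ from Lemma~\ref{sheet}. Then fix
$r>\max(L,C/\eps)$ large enough for Lemma~\ref{colour}, which provides $b$, a
surface $Y$ of some genus $h$, and a coloured set $P\subset Y$. All of these
depend only on $\eps$.

\paragraph{A surface of genus $g$.}
Put $a=2h-2+|P|\ge3$. Write $g-1=na-j$ with integers $n$ and $0\le j<a$, and
put $N=2n$. For all large $g$ we have $j\le n$ and $N\le g$.

Take the graph $G$ on $\Z/N\Z$ and the matchings $E_1,\dots,E_{4b-1}$ of
Lemma~\ref{graph}, and set $E_{4b}=\emptyset$. For each $p\in P$, of colour $c$
say, extend $E_c$ to a matching $M_p$ with exactly $n$ pairs, by pairing the
unmatched residues in increasing order. Then, for a single point $p$ of colour
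$4b$, delete $j$ pairs from $M_p$. We still have $E_c\subset M_p$ whenever $p$
has colour $c$.

Let $X$ be the surface glued according to these matchings. Every colour occurs
in $P$, so by \eqref{meet} sheets whose indices are adjacent in $G$ intersect.
Hence $X$ is connected. By \eqref{RH},
\[
\genus(X)-1=2n(h-1)+n|P|-j=na-j=g-1 .
\]

\paragraph{Its diameter.}
Let $u\in Y_x$ and $v\in Y_y$ be any two points of $X$. By Lemma~\ref{graph}
there is a path $x=x_0,x_1,\dots,x_k=y$ in $G$ with
\[
k\le\frac{\log N}{\log b}+1\le\frac{\log g}{(1-\eps)r}+1 .
\]
We choose points $u_i\in Y_{x_i}\cap f^{-1}(P)$ in turn, with $u_0$ arbitrary.
Suppose $u_{i-1}$ has been chosen. The edge $\{x_{i-1},x_i\}$ lies in some
$E_c$. By Lemma~\ref{colour} there is a point $p$ of colour $c$ within distance
$r$ of $f(u_{i-1})$. By \eqref{meet} we can choose
$u_i\in Y_{x_{i-1}}\cap Y_{x_i}$ above $p$. Lemma~\ref{sheet}, applied in the
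sheet $Y_{x_{i-1}}$, gives
\[
d_X(u_{i-1},u_i)\le(1+2\eps)r+C\le(1+3\eps)r .
\]
The same lemma bounds each of $d_X(u,u_0)$ and $d_X(u_k,v)$ by $3\diam Y+C$.
Adding up, for all large $g$,
\[
D_g\le\diam X\le\frac{1+3\eps}{1-\eps}\,\log g+\bigl(4r+6\diam Y+2C\bigr).
\]
The term in brackets does not depend on $g$. Letting $g\to\infty$ and then
$\eps\to0$ gives $\limsup D_g/\log g\le1$. Together with $D_g\ge\log(4g-4)$,
this proves the theorem. \qed

\section*{Appendix: proof of (I)}

The reflections in the sides of a hyperbolic triangle $T$ with angles
$\pi/2,\pi/4,\pi/6$ generate a discrete group $\Gamma$ with fundamental domain
$T$. In the hyperboloid model, suitably scaled outward normals $v_1,v_2,v_3$ to
the sides form a basis with Gram matrix
\[
\begin{pmatrix}1&-1&0\\-1&2&-3\\0&-3&6\end{pmatrix}.
\]
All the numbers $2\langle v_i,v_j\rangle/\langle v_i,v_i\rangle$ are integers,
so $\Gamma\subset\mathrm{GL}_3(\Z)$ in this basis. For $q\ge3$ let $\Gamma_q$
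be the kernel of reduction modulo $q$. It has index at most $q^9$. Its elements
have determinant $1$, so they preserve orientation. A nontrivial element of
$\Gamma_q$ has an entry of absolute value at least $q-1$. On the other hand,
fix $o\in T$. An isometry that moves $o$ by distance $t$ has entries $O(e^t)$,
since it is the product of an isometry fixing $o$ and a translation of length
$t$ along a line through $o$. So each nontrivial element of $\Gamma_q$ moves
$o$, and hence every point of $T$, by at least $\log q-O(1)$. As $\Gamma_q$ is
normal in $\Gamma$, the same holds at every point of $\HH^2$. Take
$q=\lceil e^{2.1r}\rceil$ with $r$ large. Then $\Gamma_q$ acts freely, and
$\Gamma_q\backslash\HH^2$ is a closed orientable surface with injectivity
radius greater than $r$ and area at most $q^9\pi/12\le e^{19r}$. \qed

\end{document}
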